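\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Heis}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\nH}{\nabla_H}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}

\numberwithin{theorem}{section} \numberwithin{equation}{section}

\title[Sobolev mappings on contact manifolds]{Density of smooth mappings in Sobolev spaces on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

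\begin{document}

\sloppy

\begin{abstract}
We extend the theorem of Bethuel, Hang and Lin to horizontal Sobolev mappings from a closed contact manifold $M^{2n+1}$ to a closed manifold $N$. For $1\leq p<n+2$, smooth mappings are dense in $W^{1,p}_H(M,N)$ if and only if every continuous mapping from the $\min\{[p],n\}$-skeleton of $M$ to $N$ extends to $M$. For $n+2\leq p<2n+2$ the same holds with the $([p]-1)$-skeleton, provided the lower homotopy groups of $N$ are finite.
\end{abstract}

\maketitle

\section{Introduction}

A horizontal Sobolev mapping on a contact manifold has $p$-integrable derivatives along the contact planes; nothing is assumed in the remaining direction. More precisely, let $M$ be a closed connected Riemannian manifold of dimension $2n+1\geq 3$ with a contact distribution $H$, and let $N\subset\R^\nu$ be a closed connected manifold. For $1\leq p<\infty$, the space $W^{1,p}_H(M,N)$ consists of the mappings $u:M\to N$ whose weak gradient along $H$, denoted by $\nH u$, belongs to $L^p$. Convergence is measured by $\|u\|_p+\|\nH u\|_p$. This is the energy space for subelliptic harmonic maps \cite{HS,JX}. We ask when $C^\infty(M,N)$ is dense in it.

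Fix a smooth triangulation of $M$, with skeleta $M^{(k)}$, and for $1\leq k\leq 2n$ consider the condition
\begin{equation}
\text{every continuous map $M^{(k)}\to N$ extends continuously to $M$.}
\tag{$E_k$}
\end{equation}
It implies $\pi_k(N)=0$, as one sees from maps that are constant outside one $k$-simplex. If $M$ is a sphere, it is equivalent to $\pi_k(N)=0$. By the theorem of Bethuel \cite{Be}, completed by Hang and Lin \cite{HL}, smooth mappings are dense in the classical space $W^{1,p}(M,N)$, $p<\dim M$, if and only if $(E_{[p]})$ holds. Here $[p]$ is the integer part of $p$.

Heinonen, Koskela, Shanmugalingam and Tyson \cite[Remark~6.9]{HKST} asked what becomes of Bethuel's theorem on general spaces with a Poincar\'e inequality. Contact manifolds, which are locally the Heisenberg group $\Heis^n$, are the basic non-Riemannian examples. Gromov \cite[\S 2.5]{Gr} studied homotopy invariants of Sobolev mappings defined on them. The density theorems that I am aware of say that $C^\infty(M,N)$ is dense in $W^{1,p}_H(M,N)$ if
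$$
\left\{
\begin{array}{ll}
p\geq 2n+2 & \text{(the argument of \cite{SU}, cf.\ \cite[\S 2.5]{Gr}), or}\\
\pi_1(N)=\dots=\pi_{[p]}(N)=0 & \text{\cite{H09}}.
\end{array}
\right.
$$
The problem in which the Heisenberg group is the target is a different one, see \cite{DHLT,Sch}.

The right substitute for $[p]$ turns out to be
$$
k(p)=
\left\{
\begin{array}{ccl}
[p]   & \mbox{if} & 1\leq p<n+1,\\
{}[p]-1 & \mbox{if} & n+1\leq p<2n+2.
\end{array}
\right.
$$
Thus $k(p)=n$ on the whole interval $n\leq p<n+2$. Our main result answers the question for all $M$ and $N$ when $p<n+2$. This includes the Dirichlet energy, $p=2$, in every dimension.

\begin{theorem}
\label{main}
Let $1\leq p<n+2$ and $k=k(p)$. Then $C^\infty(M,N)$ is dense in $W^{1,p}_H(M,N)$ if and only if $(E_k)$ holds.
\end{theorem}

For the remaining exponents we prove the following.

\begin{theorem}
\label{main2}
Let $n+2\leq p<2n+2$ and $k=k(p)$. If $C^\infty(M,N)$ is dense in $W^{1,p}_H(M,N)$, then $(E_k)$ holds. The converse is true if $\pi_1(N),\dots,\pi_{k-1}(N)$ are finite.
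\end{theorem}

I do not know whether the finiteness assumption can be removed. We will also see that if $p=n+1$, or if $p$ is not an integer, then $(E_k)$ is necessary even for approximation almost everywhere with bounded energy.

For example, smooth mappings are dense in $W^{1,2}_H(\Sph^3,\Sph^2)$ and are not dense in $W^{1,2}_H(\Sph^3,\Sph^1)$. In the classical spaces it is the other way around.

The approach comes from Haj{\l}asz's proof \cite{H18} that the $(n+1)$-st Lipschitz homotopy group of $\Heis^n$ is nontrivial for $n\geq2$. It has three steps. A certain subset of $\Heis^n$ has $\cH^{n+2}$ measure zero. By Gromov's estimate \cite[3.1.A]{Gr}, its topological dimension is at most $n$, one less than in a Euclidean space. By \cite[Theorem~VI.4]{HW}, maps into $\Sph^n$ extend over it. As no differential forms are involved, torsion in homotopy groups causes no difficulty.

We use this scheme in the domain. The set where a Sobolev mapping keeps oscillating at small scales has $\cH^{2n+2-p}$ measure zero, so, as in the proof of Gromov's estimate, it is missed by generic translates of a complex of dimension at most $p$ in the metric sense. Because of the gap in dimensions, no new skeleton becomes available between $p=n$ and $p=n+2$. This leads to $(E_k)$. To show that there is no other obstruction, we prove a Sobolev version of the extension theorem for maps into spheres (Lemma~\ref{ext}). It implies that, for Sobolev functions, $M$ has covering dimension at most $k(p)$. Balls below are taken in the Carnot-Carath\'eodory metric $d$.

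\begin{theorem}
\label{dim}
Let $1\leq p<2n+2$ and $k=k(p)$. Let $\delta>0$ be small and let $\{x_i\}_{i\in I}$ be a maximal $\delta$-separated subset of $M$. Then there are nonnegative functions $\psi_i\in W^{1,p}_H(M)$, vanishing outside $B(x_i,2\delta)$, such that $\sum_i\psi_i=1$, at most $k+1$ of them are nonzero at almost every point, and $\psi=(\psi_i)_{i\in I}$ satisfies
$$
\int_M|\nH\psi|^p\leq C\delta^{-p},
$$
with $C$ independent of $\delta$.
\end{theorem}

Note that a continuous partition of unity with small supports has at least $2n+2$ nonzero members at some point.

\section{Proof of Theorem~\ref{dim}}

We write $Q=2n+2$; small balls of radius $r$ have measure comparable to $r^Q$. The group $\Heis^n$ is $\R^{2n}\times\R$ with the product $(z,t)(z',t')=(z+z',t+t'+\omega(z,z'))$, where $\omega$ is the standard symplectic form. Left translations and the dilations $D_r(z,t)=(rz,r^2t)$ are affine maps. Hence the convex hull of $B(x,r)$ lies in $B(x,Cr)$. By the Darboux theorem, $M$ has a finite atlas of bi-Lipschitz contact charts into $\Heis^n$. We put $\lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. A simplicial complex with vertex set $I$ is regarded as a subset of $\ell^2(I)$, by means of barycentric coordinates.

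\begin{lemma}
\label{rem}
Let $\varrho\geq0$ be a Lipschitz function on a bounded open set $O$, with $\int_O\varrho^{-p}<\infty$. Then a bounded map of class $W^{1,p}_H$ on $\{\varrho>0\}$ is of class $W^{1,p}_H$ on $O$.
\end{lemma}

\begin{proof}
Multiply the map by $\min\{1,(\varrho/t-1)_+\}$ and let $t\to0$. The gradient of this function is bounded by $C/\varrho$ and vanishes on $\{\varrho>2t\}$.
\end{proof}

The next lemma is a form of the averaged projection of Federer and Fleming, which Hardt and Lin \cite{HaL} applied to Sobolev mappings.

\begin{lemma}
\label{proj}
Let $K$ be a countable complex of finite dimension, $\mu$ a finite Borel measure on $K$, and $j$ an integer with $p<j+1$. There is a $C$-Lipschitz map $\Theta:K\to\ell^2(I)$ with nonnegative coordinates, at most $j+1$ of them nonzero at each point, such that $\Theta_i(t)=0$ if $t_i=0$, and $\theta=\sum_i\Theta_i$ satisfies
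$$
\theta\leq 2,\qquad \int_K\theta^{-p}\,d\mu\leq C\mu(K).
$$
The constant depends only on $j$, $p$ and $\dim K$.
\end{lemma}

\begin{proof}
Choose $a_i\in[1,2]$ uniformly and independently. Let $\lambda(t)$ be the $(j+2)$-nd largest of the numbers $a_it_i$, or zero if there are fewer of them, and let $\Theta_i(t)=(a_it_i-\lambda(t))_+$. If $\theta(t)<\eps$ and $\eps$ is small, then $j+2$ of these numbers are within $\eps$ of the largest one, which is at least $1/(\dim K+1)$. For fixed $t$ this has probability at most $C\eps^{j+1}$. So the expectation of $\theta(t)^{-p}$ is bounded, and we apply Fubini's theorem.
\end{proof}

Thus $\Theta/\theta$ maps $\{\theta>0\}$ to $K^{(j)}$, with pointwise Lipschitz constant at most $C/\theta$. To gain one more dimension we have to make the singular set horizontal.

By a simplex in $\Heis^n$ we mean an ordered tuple of points, identified with an affine singular simplex. Chains have integer coefficients. A simplex is {\em horizontal} if $x^{-1}y\in\R^{2n}\times\{0\}$ for any two of its vertices. It then lies in a left translate of an isotropic subspace of $\R^{2n}$, on which $d$ is Euclidean. The following is a variant of the Solomon--Tits theorem; see \cite{Ab} for much more general results of this type.

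\begin{lemma}
\label{fill}
Every reduced cycle of dimension at most $n-1$ made of horizontal simplices bounds a chain made of horizontal simplices.
\end{lemma}

\begin{proof}
Let $(V,\hat\omega)$ be a symplectic space of dimension $2n+2$ and let $\ell\neq0$ be a linear functional. Let $\cP(V,\ell)$ be the poset of isotropic subspaces not contained in $\ker\ell$. We claim that it is $(n-1)$-connected. For $n=0$ this says that it is nonempty.

Let $n\geq1$ and let $\cL\subset\cP(V,\ell)$ be finite. Choose $o\in V$ with $\ell(o)\neq0$ so that $\ell$ and $\hat\omega(o,\cdot)$ are independent on every $S\in\cL$ with $\dim S\geq2$, and on $S^\perp$ for every line $S\in\cL$. The poset $\cP_0=\{S:\,S\cap o^\perp\not\subset\ker\ell\}$ is contractible, since
$$
S\supset S\cap o^\perp\subset (S\cap o^\perp)+\R o\supset\R o.
$$
The elements of $\cL\setminus\cP_0$ are lines $\R x$ with $\hat\omega(o,x)\neq0$. The link of such a line in $\cP_0$ is $\cP(x^\perp/\R x,\ell')$, where $\ell'=\ell(x)\hat\omega(o,\cdot)-\hat\omega(o,x)\ell$, and it is $(n-2)$-connected by induction. Now $\cP_0\cup\cL$ is homotopy equivalent to the wedge of the suspensions of these links. The claim follows.

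Take $V=\R\times\R^{2n}\times\R$, $\ell(s,z,t)=s$ and $\hat\omega=\omega(z,z')+ts'-st'$, and identify $\Heis^n$ with $\{s=1\}$. A finite set is horizontal exactly when its linear span is isotropic. The sets whose span lies in a given $S\in\cP(V,\ell)$ form a full simplex. By Quillen's fiber lemma \cite[Proposition~1.6]{Qu}, the abstract complex of horizontal sets is homotopy equivalent to $\cP(V,\ell)$, so its reduced homology vanishes up to degree $n-1$.
\end{proof}

We can now prove the extension lemma. Counting intersections with horizontal dual cells is an idea taken from Young \cite{Yo}.

\begin{lemma}
\label{ext}
Let $n\leq k\leq 2n$ and $1\leq p<k+2$. Let $\varrho\geq0$ be a $1$-Lipschitz function on $\Heis^n$ such that $\Omega=\{\varrho>0\}$ is bounded. Suppose that $F:\Omega\to\overline{\B}{}^{k+1}$ satisfies $\lip F\leq1/\varrho$ and
$$
J:=\int_{\{|F|<7/8\}}\varrho^{-p}<\infty.
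$$
Then there is $G:\Omega\to\Sph^k$, locally of class $W^{1,p}_H$, such that
$$
G=\frac{F}{|F|}\ \text{ on }\{|F|\geq2/3\},
\qquad
\int_{\{|F|<3/4\}}|\nH G|^p\leq C(n,p)J.
$$
\end{lemma}

\begin{proof}
Let $r=\eps\varrho$. A chain is {\em controlled at} $x\in\Omega$ if it lies in $B(x,Cr(x))$ and the absolute values of its coefficients add up to at most $C$. The constants in this definition will depend only on $n$, and not on $\eps$. We can therefore fix $\eps=\eps(n)$ so small that on all these balls $\varrho$ varies by a factor of at most $2$, and $F$ by at most $1/100$. Coning from $x$ shows that a controlled reduced cycle bounds a controlled chain. Consequently, two augmentation preserving chain maps that send every simplex to a chain controlled at its first vertex are joined by a chain homotopy with the same property.

A {\em Whitney net} for $r$ is a maximal set of points $y\in\{r>0\}$ for which the balls $B(y,r(y)/10)$ are disjoint. The balls $B(y,r(y)/4)$ then cover $\{r>0\}$, and the balls $B(y,Cr(y))$ have bounded overlap.

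\smallskip
{\em Step 1. A triangulation.}
For $y$ in a Whitney net take the convex polytope $y\cdot D_{Cr(y)}[-1,1]^{2n+1}\supset B(y,r(y))$. Enumerate these polytopes, cut each along the facet hyperplanes of those that meet it, and discard the pieces contained in an earlier polytope. We obtain a tiling of $\Omega$ by convex polytopes.

For $x\in\Omega$, let $\kappa(x)$ be the intersection of all relatively open faces of tiles that contain $x$. If $x'\in\kappa(x)$, then the tiles containing $x$ have the same tangent cones at $x'$ as at $x$, so they cover a neighborhood of $x'$, and $\kappa(x')=\kappa(x)$. Hence the convex cells $\kappa(x)$ partition $\Omega$, and the boundary of each is a union of cells. Barycentric subdivision gives a rectilinear triangulation $\cT$ of $\Omega$. Each ball $B(x,Cr(x))$ meets a bounded number of its simplices, and these are controlled at $x$. No bound on their shapes will be needed. Let $\sigma^*$ be the cell dual to $\sigma\in\cT$. It is a chain in the barycentric subdivision $\cT'$ of $\cT$, oriented so that the intersection number $\sigma\cdot\sigma^*$ is $1$.

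\smallskip
{\em Step 2. A horizontal cycle.}
Fix a finite set $Y\subset\R^{k+1}$ which is $1/100$-dense in the unit ball and in which any $k+1$ points are linearly independent. Choose $f:\Omega\to Y$ with $|f-F|\leq1/100$. For a $(k+1)$-simplex $\tau=(y_0,\dots,y_{k+1})$ with vertices in $\Omega$, let $c(\tau)\in\{0,\pm1\}$ be the degree about the origin of the boundary of $(f(y_0),\dots,f(y_{k+1}))$. Then $c$ is a cocycle, and it vanishes on chains controlled at points where $|F|\geq1/10$. Therefore
$$
Z=\sum_{\sigma\in\cT,\ \dim\sigma=k+1}c(\sigma)\,\sigma^*
$$
is a locally finite cycle in $\Omega$ of dimension $l=2n-k\leq n$.

Let $\Gamma_i=D_{2^i}(\Z^{2n+1})$ and $\Gamma=\bigcup_{i\in\Z}\Gamma_i$. The group generated by $D_2$ and the left translations by $\Gamma$ acts freely on nonconstant simplices with vertices in $\Gamma$. Using Lemma~\ref{fill} on one simplex in each orbit, we construct an equivariant chain map $\gamma$, in dimensions at most $n$, from chains with vertices in $\Gamma$ to horizontal chains. On constant simplices $\gamma$ is the identity.

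If $2^i\leq r(x)<2^{i+1}$, choose $v(x)\in\Gamma_i$ with $d(x,v(x))\leq C2^i$, and let $v$ act on simplices through their vertices. The simplices $v\tau$, $\tau\in\cT'$, lie in a finite list of orbits that depends only on $n$. Hence $\gamma v\tau$ is controlled at the first vertex of $\tau$. Applying a controlled chain homotopy between $\gamma v$ and the identity to $Z$, we obtain locally finite chains $A=\gamma vZ$ and $W$ with
$$
A-Z=\partial W.
$$
The chain $A$ is horizontal. Both chains lie in $\{|F|<1/5\}$, and the parts of them that meet $B(x,Cr(x))$ are controlled at $x$.

Let $r_1(x)=\min\{r(x),\eps\, d(x,A)\}$. The $t$-neighborhood of a horizontal $l$-simplex of diameter at most $Cr$ has measure at most $Cr^lt^{Q-l}$ for $t\leq r$. Since $Q-l=k+2>p$, the integral of $r_1^{-p}$ over $B(x,r(x))$ is at most $Cr(x)^{Q-p}$. Summing over a Whitney net gives
\begin{equation}
\label{r1}
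\int_{\{|F|<3/4\}}r_1^{-p}\leq CJ.
\end{equation}

{\em Step 3. A bounded primitive of $c$.}
Take a Whitney net $\{y_j\}$ for $r_1$, perturbed slightly so that the simplices it spans are in general position with respect to those of $\cT'$ and $W$. Let $\cN$ be the nerve of the balls $B(y_j,r_1(y_j))$. The usual partition of unity defines $\chi:\{r_1>0\}\to\cN$ with $\lip\chi\leq C/r_1$. We also view each $\tau\in\cN$ as a simplex in $\Heis^n$. It is controlled at its first vertex and disjoint from $A$.

The formula $\pi\tau=\sum_\sigma(\tau\cdot\sigma^*)\sigma$, where $\sigma\in\cT$ and $\dim\sigma=\dim\tau\leq k+1$, defines a controlled chain map. Let $P$ be a controlled chain homotopy with $\tau-\pi\tau=\partial P\tau+P\partial\tau$. If $\dim\tau=k+1$, then
$$
c(\tau)-c(P\partial\tau)=c(\pi\tau)=\tau\cdot Z=-\tau\cdot\partial W=\pm\,\partial\tau\cdot W,
$$
with a sign that depends only on the dimensions. Thus the $k$-cochain $b(\tau')=c(P\tau')\pm\tau'\cdot W$ on $\cN$ satisfies
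\begin{equation}
\label{prim}
b(\partial\tau)=c(\tau),\qquad |b|\leq C.
\end{equation}
The bound holds because two affine simplices of complementary dimensions in general position meet at most once. Moreover, $b(\tau')=0$ if $|F|\geq1/4$ at the first vertex of $\tau'$.

\smallskip
{\em Step 4. The map $G$.}
Extend $y_j\mapsto f(y_j)$ to a map $f_1:\cN\to\R^{k+1}$ that is affine on simplices. It does not vanish on $\cN^{(k)}$. Define $g:\cN^{(k)}\to\Sph^k$ by changing $f_1/|f_1|$ inside each $k$-simplex $\tau'$ with $b(\tau')\neq0$, so that the new map differs from the old one by degree $-b(\tau')$. By \eqref{prim}, $g$ has degree zero on the boundary of each $(k+1)$-simplex, so it extends to $\cN^{(k+1)}$. Only finitely many configurations of values of $f$ and $b$ occur on a simplex. Hence we can choose $g$ to be $C$-Lipschitz on each simplex. On simplices having a vertex with $|F|\geq1/3$ we keep $g=f_1/|f_1|$.

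Apply Lemma~\ref{proj} to $\cN$, with $j=k+1$ and with the image under $\chi$ of the measure $r_1^{-p}\,dx$ on $\{|F|<3/4\}$. Let $G_1=g\circ(\Theta/\theta)\circ\chi$, and let $r_2=r_1\cdot(\theta\circ\chi)$, extended by zero. Then $r_2$ is Lipschitz, $\lip G_1\leq C/r_2$, and by \eqref{r1} the integral of $r_2^{-p}$ over $\{|F|<3/4\}$ is at most $CJ$. Where $|F|\geq1/2$, the map $G_1$ is within $1/10$ of $F/|F|$. Take a Lipschitz function $\zeta:[0,1]\to[0,1]$ equal to $0$ on $[0,1/2]$ and to $1$ on $[2/3,1]$. By Lemma~\ref{rem}, the normalization $G$ of
$$
\big(1-\zeta(|F|)\big)G_1+\zeta(|F|)\frac{F}{|F|}
$$
has the required properties.
\end{proof}

We return to Theorem~\ref{dim}. Let $K_L$ be the complex whose simplices are the subsets of $\{x_i\}_{i\in I}$ of diameter at most $L\delta$, and let $K=K_6$. The dimension of $K_L$ is bounded independently of $\delta$. Normalizing the functions $(2\delta-d(x,x_i))_+$ gives a $C/\delta$-Lipschitz map $\varphi:M\to K$.

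Apply Lemma~\ref{proj} to the image of the volume measure under $\varphi$, with $j=k$ if $k<n$ and $j=k+1$ if $k\geq n$. In both cases $p<j+1$. Put $\Psi=(\Theta/\theta)\circ\varphi$ and $\varrho=c_0\delta\,\theta\circ\varphi$, where $c_0>0$ is a small constant. Then
$$
\lip\Psi\leq C/\varrho,\qquad \int_M\varrho^{-p}\leq C\delta^{-p}.
$$
If $k<n$, we take $\psi=\Psi$ and use Lemma~\ref{rem}.

Let $k\geq n$, and let $\sigma$ be a $(k+1)$-simplex of $K$. The function $\varrho_\sigma=c_0\delta\min_{i\in\sigma}\Theta_i\circ\varphi$ is positive exactly on $U_\sigma=\Psi^{-1}(\operatorname{int}\sigma)$. This set lies in $B(x_i,2\delta)$ for all $i\in\sigma$, and hence in a Darboux chart. Identify $\sigma$ with $\overline{\B}{}^{k+1}$ by a fixed bi-Lipschitz map. If $c_0$ is small enough, Lemma~\ref{ext} applies to $\varrho_\sigma$ and $F=\Psi|_{U_\sigma}$, since $\varrho\leq C\varrho_\sigma$ on $\{|F|<7/8\}$. Replace $\Psi$ on $U_\sigma$ by the resulting map into $\partial\sigma$. Its energy is at most $C\int_{U_\sigma}\varrho^{-p}$.

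The sets $U_\sigma$ are disjoint, so doing this for every $\sigma$ gives $\psi:M\to K^{(k)}$ with energy at most $C\delta^{-p}$. Near a point of $\Psi^{-1}(K^{(k)})$, the map $\psi$ is the composition of $\Psi$ with a radial retraction onto $K^{(k)}$, so it is Lipschitz there. Lemma~\ref{rem} removes the set $\{\varrho=0\}$.
\hfill $\Box$

\section{Proof of Theorems~\ref{main} and~\ref{main2}}

Throughout, $k=k(p)$, and $K$, $\varphi$, $\psi$ are as above. Constants $C$ do not depend on $\delta$. Fix $\eta>0$ such that the nearest point projection $\Pi$ onto $N$ is smooth on the $4\eta$-neighborhood of $N$.

Right convolution in Darboux charts and a partition of unity give mollifications $u_t$. The value $u_t(x)$ is an average of $u$ over $B(x,t)$ against a smooth density bounded by $Ct^{-Q}$, whose horizontal gradient in $x$ is bounded by $Ct^{-Q-1}$. By the Poincar\'e inequality \cite{Je},
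$$
\int_{B(x,t)}|u-u_{B(x,t)}|\leq Ct\int_{B(x,t)}|\nH u|,
$$
the operators $u\mapsto u_t$ are uniformly bounded on $W^{1,p}_H(M,\R^\nu)$. They converge to the identity on the dense subspace of smooth maps, and hence on the whole space.

Choose finitely many contact vector fields that span every tangent space, and compose their flows. This gives contact diffeomorphisms $\Phi_a$, with $a$ in a small Euclidean ball, such that $a\mapsto\Phi_a(x)$ is a submersion for every $x$. They are uniformly bi-Lipschitz for $d$. If $\Prob$ and $\Ex$ refer to the normalized Lebesgue measure in $a$, then
\begin{equation}
\label{avg}
\Ex\, h(\Phi_a(x))\leq C\int_M h\qquad\text{for all $x\in M$ and $h\geq0$.}
\end{equation}

The following result is due to Gromov \cite{Gr}; see \cite{WY} for a proof.

\begin{lemma}
\label{WY}
If $j\leq n$, then every $L$-Lipschitz map from the boundary of a standard $j$-simplex to $\Heis^n$ has a $CL$-Lipschitz extension to the simplex.
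\end{lemma}

We use it to define $\iota:K\to M$, skeleton by skeleton, starting with $\iota(i)=x_i$. On simplices of dimension at most $n$ we take $\iota$ to be $C\delta$-Lipschitz for $d$. On a higher simplex we use the Euclidean cone in a Darboux chart, centered at a vertex and dilated by $D_{1/\delta}$. Changes between such rescaled charts are uniformly bi-Lipschitz in the Euclidean sense on bounded sets, because they come from contact maps. So in these charts $\iota$ is $C$-Lipschitz on each simplex, and the image of a simplex has $d$-diameter at most $C_1\delta$. We extend $\iota$ in the same way to $K'=K_L$, where $L=2C_1+10$. For $t\in K$, the points $t$ and $\varphi(\iota(t))$ lie in a common simplex of $K'$. Hence $\varphi\circ\iota|_K$ is homotopic to the inclusion $K\subset K'$.

In a bounded part of $\Heis^n$, a Euclidean ball of radius $t\leq1$ is covered by $C/t$ metric balls of radius $t$. Therefore, for a $j$-simplex $\sigma$ and $t\leq\delta$,
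\begin{equation}
\label{cover}
\iota(\sigma)\text{ is covered by $C(\delta/t)^{s_j}$ balls of radius $t$,}
\end{equation}
where $s_j=j$ for $j\leq n$ and $s_j=j+1$ for $j>n$. Note that $k(p)$ is the largest $j$ with $s_j\leq p$.

\begin{lemma}
\label{miss}
Fix $\delta$ and let $X=\iota(K'^{(k)})$. Let $\mathcal U\subset W^{1,p}_H(M,N)$ be bounded. If $p=s_k$, assume also that the functions $|\nH u|^p$, $u\in\mathcal U$, are uniformly integrable. Then for all small $\eps$ and every $u\in\mathcal U$, the event
\begin{equation}
\label{event}
\dist(u_t(x),N)\leq\eta\qquad\text{for all $x\in\Phi_a(X)$ and $0<t\leq\eps$}
\end{equation}
has probability at least $1/2$.
\end{lemma}

\begin{proof}
If $\dist(u_t(x),N)>\eta$, then $t^{Q-p}\leq C\int_{B(x,t)}|\nH u|^p$ by the Poincar\'e inequality. Among the balls with this property and $t\leq\eps$, choose disjoint ones $B_j$, of radii $t_j$, such that the balls $5B_j$ cover all the others. Their union $E=\bigcup B_j$ has measure at most $C\eps^p\sum t_j^{Q-p}\leq C\eps^p\|\nH u\|_p^p$. By \eqref{avg} and \eqref{cover}, the set $\Phi_a(X)$ meets $5B_j$ with probability at most $C_Xt_j^{Q-s_k}$. So \eqref{event} fails with probability at most
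$$
CC_X\,\eps^{p-s_k}\int_E|\nH u|^p,
$$
which tends to zero with $\eps$, uniformly in $u$.
\end{proof}

{\em Necessity of $(E_k)$.}
As in White's work \cite{Wh}, we compare homotopy classes on a generic skeleton. Let $g:M^{(k)}\to N$ be continuous. The complement of the dual skeleton $T$, which has dimension $2n-k$, retracts onto $M^{(k)}$. So we may assume that $g$ is defined on $M\setminus T$. Choose neighborhoods $U_0\Subset U\Subset M\setminus T$ of $M^{(k)}$.

By general position there is $\iota':K^{(k)}\to M\setminus T$ arbitrarily close to $\iota$. Let $g_1:K^{(k)}\to N$ be a Lipschitz map uniformly close to $g\circ\iota'$. Then
$$
u=g_1\circ\psi\in W^{1,p}_H(M,N),
$$
and for small $\delta$ we can arrange that $|u-g|\leq\eta/2$ almost everywhere in $U$.

Since $M^{(k)}$ has dimension $k$, we can push $\varphi|_{M^{(k)}}$ off the interiors of the simplices of higher dimension. This gives a continuous map $\varphi_1:M^{(k)}\to K^{(k)}$, with $\varphi_1(x)$ in the smallest simplex containing $\varphi(x)$. If $\delta$ and the ball of parameters are small enough, then every map $\lambda_a=\Phi_a\circ\iota\circ\varphi_1$ is homotopic, within $U_0$, to the inclusion of $M^{(k)}$.

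Suppose that $u^i\in C^\infty(M,N)$ converge to $u$. Apply Lemma~\ref{miss} to $\{u^i\}$, with $\eps$ so small that also $|u_\eps-g|\leq\eta$ on $U_0$. Choose $i$ with $|u^i_\eps-u_\eps|\leq\eta$ on $M$, and then $a$ such that \eqref{event} holds for $u^i$. The maps $\Pi\circ u^i_t\circ\lambda_a$, $0\leq t\leq\eps$, followed by the projection of a linear homotopy, join $u^i\circ\lambda_a$ to $g\circ\lambda_a$. Hence $g|_{M^{(k)}}$ is homotopic to $u^i|_{M^{(k)}}$, and it extends to $M$ by the homotopy extension property.

If $p>s_k$, that is, if $p=n+1$ or $p$ is not an integer, we have only used that $u^i$ is bounded in $W^{1,p}_H$ and converges almost everywhere.

\smallskip
{\em Sufficiency of $(E_k)$.}
Assume $(E_k)$, and let $\cS$ be the closure of $C^\infty(M,N)$ in $W^{1,p}_H(M,N)$. The next lemma shows that it is enough to approximate in measure with uniformly integrable energy. For $p=1$ this principle is known from Hang \cite{Hang}.

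\begin{lemma}
\label{glue}
If $v\in W^{1,p}_H(M,N)$ and $V\in\cS$, then
$$
\dist(v,\cS)^p\leq C\int_{\{|v-V|>\eta\}}\big(1+|\nH v|^p+|\nH V|^p\big).
$$
\end{lemma}

\begin{proof}
Let $\beta:\R^\nu\to\R^\nu$ be smooth and compactly supported, with $|\beta|\leq2\eta$ and $\beta(y)=y$ for $|y|\leq\eta$. Put $w=\Pi(V+\beta(v-V))$. Approximating $V$ by smooth maps into $N$, and $v$ by smooth maps into $\R^\nu$, we see that $w\in\cS$. Finally, $w=v$ where $|v-V|\leq\eta$.
\end{proof}

\begin{lemma}
\label{model}
If $g:K'^{(k)}\to N$ is Lipschitz, then $g\circ\psi\in\cS$.
\end{lemma}

\begin{proof}
Since $\pi_k(N)=0$, the map $g$ extends to $K'^{(k+1)}$. Let $\varphi_0:M\to K$ and $\iota_0:K\to M$ be cellular maps homotopic to $\varphi$ and $\iota|_K$. By $(E_k)$, the restriction of $g\circ\varphi_0$ to $M^{(k)}$ extends to a continuous map $w:M\to N$. A cellular homotopy in $K'$ from the inclusion to $\varphi_0\circ\iota_0$ keeps $K^{(k)}$ inside $K'^{(k+1)}$. So $g$ and $w\circ\iota_0$ are homotopic on $K^{(k)}$. Therefore $g|_{K^{(k)}}$ has a continuous, and hence a Lipschitz, extension $\bar g:K\to N$.

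For $t\leq\delta$ the mollification $\psi_t$ takes values in $K$. The maps $\bar g\circ\psi_t$ are Lipschitz in the Riemannian metric, so they belong to $\cS$. As $t\to0$ they converge in measure to $g\circ\psi$, and the $p$-th powers of their horizontal gradients are uniformly integrable. Now apply Lemma~\ref{glue}.
\end{proof}

Let $u\in W^{1,p}_H(M,N)$. For each small $\delta$ choose $\eps\leq\delta$ by Lemma~\ref{miss}, applied to $\{u\}$. If $a$ satisfies \eqref{event}, then
$$
g^0_a=\Pi\circ u_\eps\circ\Phi_a\circ\iota:K'^{(k)}\to N
$$
is Lipschitz. We will obtain from it a Lipschitz map $g_a:K'^{(k)}\to N$ and put $V_a=g_a\circ\psi$. Then $V_a\in\cS$ by Lemma~\ref{model}. For almost every $x\in M$ we will also define a point $y(x)\in B(x,C\delta)$, independent of $a$, and seminorms $\Lambda_{a,x}$ on $C^\infty(M,\R^\nu)$, such that
\begin{equation}
\label{semi}
\Ex\,\Lambda_{a,x}(w)^p\leq C\|\nH w\|_p^p,\qquad
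\Lambda_{a,x}(w)\leq C\|\nH w\|_\infty,
\end{equation}
and, whenever $a$ satisfies \eqref{event},
\begin{equation}
\label{point}
\begin{gathered}
|\nH V_a(x)|\leq C\delta\,|\nH\psi(x)|\,\Lambda_{a,x}(u_\eps),\\
\big|V_a(x)-\Pi\big(u_\eps(\Phi_a(y(x)))\big)\big|\leq C\delta\,\Lambda_{a,x}(u_\eps).
\end{gathered}
\end{equation}

{\em The case $p<n+2$.}
Here $k\leq n$, so $\iota$ is $C\delta$-Lipschitz for $d$ on the simplices of $K^{(k)}$. Take
$$
g_a=g^0_a,\qquad y(x)=\iota(\psi(x)),\qquad \Lambda_{a,x}(w)=|\nH w|(\Phi_a(y(x))).
$$
Then \eqref{semi} follows from \eqref{avg}, and \eqref{point} from the chain rule.

\smallskip
{\em The case $p\geq n+2$, with $\pi_1(N),\dots,\pi_{k-1}(N)$ finite.}
Let $\sigma$ be the smallest simplex containing $\psi(x)$, and let $y(x)$ be the image under $\iota$ of its first vertex. Let $X_\sigma=\iota(\sigma\cap K^{(k-1)})$, and let $\delta\Lambda_{a,x}(w)$ be the oscillation of $w$ on $\Phi_a(X_\sigma)$. By \eqref{cover}, $X_\sigma$ has a $2^{-j}\delta$-net $X_j$ with at most $C2^{jk}$ points. The Poincar\'e inequality and telescoping give
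$$
\Lambda_{a,x}(w)\leq C\sum_{j\geq0}2^{-j}\max_{z\in X_j}\,(2^{-j}\delta)^{-Q}\int_{B(\Phi_a(z),C2^{-j}\delta)}|\nH w|.
$$
By Jensen's inequality and \eqref{avg}, the $j$-th maximum has norm at most $C2^{jk/p}\|\nH w\|_p$ in $L^p(\Prob)$. Since $k<p$, we obtain \eqref{semi}.

To construct $g_a$ we use the following fact. For given $j$ and $L$ there is $L'$ such that every null-homotopic $L$-Lipschitz map $\partial\Delta^j\to N$ has an $L'$-Lipschitz extension to $\Delta^j$; if $\pi_j(N)$ is finite, it has one in every homotopy class relative to the boundary. Indeed, by the Arzel\`a--Ascoli theorem every such map is $\eta$-close to one of finitely many of them. We join the two in a collar by a projected linear homotopy, and use fixed Lipschitz extensions of the latter.

For $\sigma\subset K'^{(k)}$ let $o(\sigma)$ be the oscillation of $g^0_a$ on $\sigma\cap K'^{(k-1)}$. The simplices with $o(\sigma)\leq\eta$ form a subcomplex $K_0$. On $K_0$ put $g_a(t)=\Pi(\sum_it_ig^0_a(i))$. On $K_0^{(k-1)}$ this map is homotopic to $g^0_a$ relative to the vertices, so we may deform $g^0_a$, keeping all vertices fixed, until the two agree there. Next, for $j=1,\dots,k-1$ in turn, deform the map on each $j$-simplex outside $K_0$, relative to its boundary, to a $C$-Lipschitz one, and extend the deformation to $K'^{(k)}$. The result is still null-homotopic on the boundary of every $k$-simplex, so we can fill in those outside $K_0$ by $C$-Lipschitz maps. The map $g_a$ so obtained agrees with the original $g_a^0$ at the vertices and is $Co(\sigma)$-Lipschitz on every $\sigma$. This gives \eqref{point}.

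\smallskip
The rest of the argument is the same in both cases. Put $v_a=u\circ\Phi_a$. By \eqref{point},
$$
|V_a(x)-v_a(x)|\leq R(a,x):=C\delta\Lambda_{a,x}(u_\eps)+2\big|u_\eps(\Phi_a(y(x)))-u(\Phi_a(x))\big|.
$$
Let $w:M\to\R^\nu$ be any smooth map. Then \eqref{avg} and \eqref{semi} yield
$$
\Ex R(a,x)\leq C\big(\delta\|\nH u\|_p+\delta\|\nH w\|_\infty+\|u_\eps-w\|_1+\|u-w\|_1\big).
$$
Taking $w$ close to $u$, we see that the sets $A_x=\{a:\,R(a,x)>\eta\}$ satisfy $\Prob(A_x)\to0$ as $\delta\to0$, uniformly in $x$. In the same way,
\begin{multline*}
\Ex\Big[1_{A_x}\big(1+|\nH v_a(x)|^p+\Lambda_{a,x}(u_\eps)^p\big)\Big]\\
\leq C\Big(\big(1+\|\nH w\|_\infty^p\big)\Prob(A_x)+\|\nH(u-w)\|_p^p+\|\nH(u_\eps-w)\|_p^p\Big),
\end{multline*}
so the left hand side also tends to zero uniformly in $x$. Multiply it by $1+\delta^p|\nH\psi(x)|^p$ and integrate over $M$. By Theorem~\ref{dim}, the integral still tends to zero. Since \eqref{event} has probability at least $1/2$, Fubini's theorem and \eqref{point} provide parameters $a=a(\delta)$ that satisfy \eqref{event} and
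$$
\int_{\{|v_a-V_a|>\eta\}}\big(1+|\nH v_a|^p+|\nH V_a|^p\big)\to0\qquad\text{as }\delta\to0.
$$
By Lemma~\ref{glue}, $\dist(v_a,\cS)\to0$. Composition with $\Phi_a^{-1}$ preserves $\cS$ and is uniformly bounded on $W^{1,p}_H$. Hence $u\in\cS$, and both theorems are proved.
\hfill $\Box$

\end{document}
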